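# Janet completion in doubly exponential degree, over fields and over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seiler proved that involutive completion terminates in polynomial algebras of solvable type, and extended it to semigroup orders and coefficient rings. His proofs give no bounds. We prove that Janet completion stays within an explicit doubly exponential degree, over a field and over $\mathbb Z$, for every order. In particular, strong Gröbner bases in $\mathbb Z[x_1,\dots,x_n]$ have doubly exponential degree. We also lower the exponent $2^{O(n\log n)}$ in Aschenbrenner's bounds over $\mathbb Z$ to $2^{n-1}$ for syzygies and to $O(n2^n)$ for ideal membership. The main new tool is an exact linear recurrence for the number of prime factors of the leading coefficients.

## 1. Introduction

### 1.1 Previous results

Building on Gerdt and Blinkov [GB], Seiler [S, Theorem 7.4] proved that involutive completion terminates in algebras of solvable type over a field, for constructive Noetherian divisions such as Janet's. He extended the algorithm to semigroup orders [S, §§9–10] and to coefficient rings [S, §11], where in general he obtains only weak bases. Janet bases over $\mathbb Z$ are also constructed in [R]. Termination is proved by ascending chain arguments.

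Consider ideals generated in degree at most $d$ in $n$ variables.

*Over a field*, Dubé [D] bounded the degree of Gröbner bases by $2(d^2/2+d)^{2^{n-1}}$; see [MR, L] for refinements. Aschenbrenner and Leykin [AL] extended this to algebras of solvable type with quadratic relations over a central field. Chistov and Grigoriev [CG] treated Weyl algebras. Hashemi, Parnian and Seiler [HPS] bounded Janet bases of commutative homogeneous ideals.

*Over $\mathbb Z$*, Gallo and Mishra [GM] analysed the construction of Gröbner bases. Their bounds lie at level $4n+8$ of the Wainer hierarchy, so they have Ackermannian growth in $n$. I know of no published doubly exponential bound for Gröbner or involutive bases over $\mathbb Z$. Aschenbrenner [A] bounded syzygies and ideal membership without using Gröbner bases. The recent extension to $S$-integers [N] retains his exponent $2^{O(n\log n)}$.

The table compares the bounds over $\mathbb Z$, with $h$ the logarithmic height of the input. The earlier bounds are for commutative polynomials. The new ones hold in algebras of solvable type.

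| Problem | Previous bound | This paper |
|---|---|---|
| Gröbner bases | Ackermannian [GM] | $h^{2^n}(8d)^{O(n4^n)}$ |
| Janet completion | termination only | $h^{2^n}(8d)^{O(n4^n)}$ |
| Syzygies | $(2d)^{2((n+1)^n-1)}$ [A] | $(8d)^{2^{n-1}}$ |
| Membership | $(h+1)(2d)^{2^{O(n\log(n+1))}}$ [A] | $h\,(8d)^{O(n2^n)}$ |

### 1.2 Setting

Let $R$ be a field or $\mathbb Z$, and let $n\ge1$. A *semigroup order* $\prec$ is a translation-invariant total order on $\mathbb N^n$. It is a *term order* if $0$ is least. Fix positive integer weights $w_j$ and put $\deg\mu=\sum w_j\mu_j$. The order is *degree compatible* if $\deg\mu<\deg\nu$ implies $\mu\prec\nu$. We write $1_j$ for the unit vectors, $1_\sigma=\sum_{j\in\sigma}1_j$, and $\le$ for the componentwise order.

Let $P\supseteq R$ be a ring that is free as a left $R$-module on the monomials $x^\mu=x_1^{\mu_1}\cdots x_n^{\mu_n}$. Assume that, for $0\ne r\in R$,
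$$
x^\mu\, r\,x^\nu=r'x^{\mu+\nu}+\sum_{\substack{\lambda\prec\mu+\nu\\ \deg\lambda\le\deg(\mu+\nu)}}c_\lambda x^\lambda , \tag{1}
$$
where $r'\neq0$, and $r'=\pm r$ if $R=\mathbb Z$.

This is Seiler's axiom for solvable type, together with compatibility with the degree. The relations need not be quadratic, and the variables may act on a coefficient field. If $\prec$ is a term order and $R$ is central, suitable weights always exist [BGV]. Polynomial rings, Weyl algebras and enveloping algebras are examples with all $w_j=1$.

Write $\operatorname{le}$ and $\operatorname{lc}$ for leading exponent and leading coefficient. By (1), $\operatorname{le}(fg)=\operatorname{le}f+\operatorname{le}g$. A product $x^\alpha g$ *reduces* $f\ne0$ if some $f-cx^\alpha g$, with $c\in R$, is zero or has smaller leading exponent than $f$.

Let $I$ be a left ideal and $G\subset I\setminus\{0\}$ a finite set. An index $j$ is *(Janet) multiplicative* for $g\in G$, with $\nu=\operatorname{le}g$, if
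$$\nu_j=\max\{\mu_j:\ \mu\in\operatorname{le}G,\ \mu_k=\nu_k\text{ for all }k>j\}.$$
A *multiplicative product* is an element $x^\alpha g$ with $\alpha$ supported on the multiplicative indices of $g$. We call $G$

- a *strong Gröbner basis* if every $f\in I$ is an $R$-linear combination of products $x^\alpha g$, $g\in G$, with distinct leading exponents;
- a *weak Janet basis* if every nonzero $f\in I$ is an $R$-linear combination of multiplicative products with leading exponents $\preceq\operatorname{le}f$;
- a *strong Janet basis* if it is a weak Janet basis whose elements have distinct leading exponents. The multiplicative products then form an $R$-basis of $I$.

### 1.3 Results

Let $I=\sum_{i=1}^mPf_i$, where $f_i\ne0$, $d_i=\deg f_i\le d$ and $d\ge1$. If $R=\mathbb Z$, let $\|f\|$ be the sum of the absolute values of the coefficients of $f$, and let $h\ge1$ be an integer with $\|f_i\|\le2^h$ and $\|x_jx_k\|\le2^h$ for all $i,j,k$. Put
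$$
D=(8d)^{2^{n-1}},\qquad
B=\begin{cases}D&\text{if $R$ is a field},\\ \bigl(h\,D^{4n+7}\bigr)^{2^n}&\text{if }R=\mathbb Z.\end{cases}
$$
Neither number depends on $m$ or on $\prec$.

**Theorem 1.**

(a) For every semigroup order, $I$ has a strong Gröbner basis whose elements have the form $\sum p_if_i$ with $\deg p_i+d_i\le B$.

(b) If $\prec$ is degree compatible, the Janet completion of Section 5 terminates with a strong Janet basis of $I$. Every polynomial occurring in the computation has degree at most $nB$.

(c) For every semigroup order, the completion of the homogenised input terminates and stays in degree at most $(n+1)B$. Its dehomogenised output is a weak Janet basis of $I$. If $\prec$ is a term order, this output contains a strong Janet basis.

**Theorem 2.** Let $R=\mathbb Z$.

(a) The left syzygies of $f_1,\dots,f_m$ are generated by syzygies $(p_1,\dots,p_m)$ with $\deg p_i+d_i\le D$.

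(b) If $f\in I$, $\deg f\le d$ and $\|f\|\le2^h$, then $f=\sum p_if_i$ with $\deg p_i+d_i\le h(D+1)^{2n+3}$.

Over a field, Theorem 1 carries bounds of the known shape to a larger class of algebras and to the run of the algorithm. The main contribution is the case $R=\mathbb Z$.

The difficulty there is that the Hilbert function does not determine the leading coefficients. For the ideal $(2x-y)$, the least positive leading coefficient is $2$ or $1$ according to the order. Lemma 7 supplies a substitute for the Hilbert function, obtained from the Euler characteristic of a Koszul complex.

Sections 2 and 3 adapt Dubé's cone decompositions and his use of colon ideals [D]. The final step of the proof of Theorem 2(b) follows the prime-by-prime strategy of [A].

## 2. A combinatorial lemma

Let $N\ge2$, give $\mathbb N^N$ positive integer weights $w_j$, and put $\Pi(T)=\prod_j(1-T^{w_j})$. A *down-set* is a subset closed under decreasing coordinates. Its *corners* are the minimal elements of its complement. The empty set has the single corner $0$.

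**Lemma 3.** Let $E,H\ge1$. Let $U_1,\dots,U_r\subseteq\mathbb N^N$ be down-sets with integer shifts $0\le e_t\le E$. Suppose that
$$Q(T)=\Pi(T)\sum_t\sum_{\mu\in U_t}T^{e_t+\deg\mu}$$
is a polynomial with $\deg Q\le E$ and $\|Q\|\le H$. Then every corner $\beta$ of $U_t$ satisfies
$$e_t+\deg\beta\le(8H^2E)^{2^{N-2}}.$$

*Proof.* Replace each $U_t$ by $\{\nu:(\lfloor\nu_j/w_j\rfloor)_j\in U_t\}$ and all weights by $1$. This preserves $Q$ and replaces a corner $\beta$ by $(w_j\beta_j)_j$. So assume that all weights are $1$. We may discard the empty $U_t$.

*Step 1: decomposition into cones.* A *cone* is a set $a+\mathbb N^Z$, where $Z$ is a set of coordinates. Its apex is $a$ and its dimension is $|Z|$. For a nonempty down-set $U\subseteq\mathbb N^Y$, put $\dim U=\max\{|Z|:\mathbb N^Z\subseteq U\}$. No cone contained in $U$ has larger dimension. We claim that $U$ has a finite partition into cones with these properties:

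1. The cone with apex $0$ has dimension $\dim U$.
2. For each cone with apex $a\neq0$, there is a cone of at least the same dimension whose apex has degree $\deg a-1$.
3. Every corner has degree at most $\deg a+1$ for some apex $a$.

We use induction on $|Y|$ and then on $U$. The latter is possible because down-sets satisfy the descending chain condition, by Dickson's lemma.

If $U=\mathbb N^Y$, take one cone. Otherwise choose $Z$ attaining $\dim U$ and $j\in Y\setminus Z$. Then
$$U=U'\sqcup(1_j+U''),\qquad U'=\{\mu\in U:\mu_j=0\},\quad U''=\{\mu:\mu+1_j\in U\}.$$
We have $\dim U'=\dim U$. Also $U''\subsetneq U$, since equality would give $\mathbb N^{Z\cup\{j\}}\subseteq U$. Combine the partition of $U'$ with the translated partition of $U''$, omitting the latter if $U''$ is empty.

Property 1 is inherited from $U'$. Property 2 is inherited except at the apex $1_j$, where it follows from property 1. A corner $\beta$ of $U$ is a corner of $U'$ if $\beta_j=0$, and otherwise $\beta-1_j$ is a corner of $U''$. This gives property 3.

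*Step 2: counting cones.* Partition every $U_t$ in this way. For a cone $C$ of $U_t$ with apex $a$, put $s(C)=e_t+\deg a$. Let $n_k$ be the total number of cones of codimension $k$, and put $b_k=E+n_0+\dots+n_k$. By property 2, a cone of codimension $k$ has $s(C)\le b_k-1$. Moreover,
$$\sum_C T^{s(C)}(1-T)^{\operatorname{codim}C}=Q(T).\tag{2}$$
Substitute $T=1-z$, compare coefficients of $z^k$, and drop the negative terms. This gives
$$n_k\le\frac{HE^k}{k!}+\sum_{\substack{j<k\\k-j\text{ odd}}}\frac{n_j(b_j-1)^{k-j}}{(k-j)!}.$$
Thus $n_0\le H$ and $b_1\le E+2HE+H^2\le y_1:=4H^2E$. Define $y_k=2y_{k-1}^2$, so that $2y_k=(8H^2E)^{2^{k-1}}$.

We show $b_k\le y_k$ by induction. Let $k\ge2$. For $1\le j<k$,
$$n_jb_j^{k-j}\le y_j^{k-j+1}\le y_j^{2^{k-j}}\le y_{k-1}^2.$$
Both $HE^k$ and $n_0b_0^k$ are at most $y_1^k\le y_{k-1}^2$. Since $y_{k-1}\ge4$,
$$b_k\le y_{k-1}+(\tfrac12+\sinh1)\,y_{k-1}^2\le y_k.$$

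*Step 3: the corners.* By (2), the polynomial $(1-T)^N\sum_{\dim C=0}T^{s(C)}$ has degree at most $b_{N-1}+N-1$. Hence the zero-dimensional cones, like all the others, satisfy $s(C)\le b_{N-1}-1$. Property 3 now gives $e_t+\deg\beta\le b_{N-1}\le y_{N-1}$. ∎

## 3. Leading exponents

From now on $N=n+1$. Let $X_0$ be a central indeterminate, and consider the graded ring
$$A=\bigoplus_{s\ge0}A_s\subseteq P[X_0],\qquad A_s=\{fX_0^s:\deg f\le s\}.$$
Put $w_0=1$ and $X_j=x_jX_0^{w_j}$ for $j\ge1$. The ordered monomials $X^\mu$, $\mu\in\mathbb N^N$, form a left $R$-basis of $A$. Order them first by degree and then by $\prec$ on $(\mu_1,\dots,\mu_n)$. This is a degree compatible term order, again written $\prec$. The ring $A$ satisfies (1), with all terms of equal degree.

Put $F_i=f_iX_0^{d_i}$ and $\tilde I=\sum_{i\le m}AF_i$. Then
$$\tilde I_s=\Bigl\{\Bigl(\sum p_if_i\Bigr)X_0^s:\ \deg p_i+d_i\le s\Bigr\}.\tag{3}$$

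More generally, let $M$ be any graded left $A$-module with homogeneous generators $F_1,\dots,F_r$ of degrees $0\le d_i\le d$. Define graded left ideals and their monoid ideals of leading exponents by
$$L_i=\Bigl\{u\in A:\ uF_i\in\sum_{k<i}AF_k\Bigr\},\qquad J_i=\operatorname{le}(L_i\setminus\{0\}).$$
Let $\mathfrak a_i(\mu)\subseteq R$ be the ideal consisting of $0$ and the leading coefficients of the elements of $L_i$ with leading exponent $\mu$. It is nonzero exactly when $\mu\in J_i$. By (1), $\nu\le\mu$ implies $\mathfrak a_i(\nu)\subseteq\mathfrak a_i(\mu)$.

Give $X^\mu F_i$ the *label* $(i,\mu)$, of degree $d_i+\deg\mu$. Order labels first by $i$ and then by $\prec$. Adjoining the elements $X^\mu F_i$ of degree $s$ one at a time, in this order, gives a finite filtration of $M_s$ by $R$-submodules. Directly from the definitions,
$$\text{the quotient at the label }(i,\mu)\text{ is }R/\mathfrak a_i(\mu).\tag{4}$$

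**Lemma 4.** Suppose $\operatorname{rank}M_s=\operatorname{rank}A_s$ for all $s$. Then every minimal generator $\gamma$ of $J_i$ satisfies $d_i+\deg\gamma\le D$.

*Proof.* By (4), $\sum_i\sum_{\mu\notin J_i}T^{d_i+\deg\mu}=1/\Pi(T)$. Apply Lemma 3 to the complements of the $J_i$, with $Q=1$, $H=1$ and $E=d$. ∎

The main case is $M=A$ with generators $F_1,\dots,F_m,1$. There $L_{m+1}=\tilde I$.

## 4. Leading coefficients

In Lemmas 5–7 and Proposition 8, let $R=\mathbb Z$ and $M=A$. The generators $F_1,\dots,F_r$ are homogeneous, of degree at most $d$ and norm at most $2^h$, and $F_r=1$. Lemma 4 applies to them.

For $\mu\in J_i$, let $a_i(\mu)$ be the positive generator of $\mathfrak a_i(\mu)$. Let $\ell_i(\mu)$ be the length of $\mathbb Z/a_i(\mu)$, that is, the number of prime factors of $a_i(\mu)$ counted with multiplicity. Put
$$\delta(s)=\sum_i\ \sum_{\substack{\mu\in J_i\\ d_i+\deg\mu=s}}\ell_i(\mu).$$
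In particular $\delta(s)=0$ for $s<0$. We first bound $\delta$, and then prove a recurrence for it.

**Lemma 5.** The product of the $a_i(\mu)$ over all labels of degree $s$ with $\mu\in J_i$ is at most $2^{h(s+1)^{2N}}$. In particular, $\delta(s)\le h(s+1)^{2N}$.

*Proof.* Let $W\subseteq A_s$ be spanned by the elements $X^\mu F_i$ of degree $s$ with $\mu\notin J_i$. By (4), a nontrivial combination of these elements has nonzero image in the quotient at its largest label. So they are independent, and each step of the filtration meets $W$ in the span of those already adjoined.

The induced filtration of $A_s/W$ therefore has quotient $\mathbb Z/a_i(\mu)$ when $\mu\in J_i$, and $0$ otherwise. Hence the product in question is $|A_s/W|$. This is the absolute determinant of a square matrix whose rows are certain $X^\mu F_i$. Its size is $\operatorname{rank}A_s\le(s+1)^{N-1}$.

To bound the rows, attach to each word of degree $s$ in the $X_j$ the pair consisting of its exponent vector and its number of inversions. There are at most $(s+1)^{N+1}$ such pairs. Expand an adjacent factor $X_jX_k$, $j>k$, by (1). This writes the word as a combination of words with lexicographically smaller pairs, and the absolute values of the coefficients sum to at most $2^h$.

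By induction, every word of degree $s$ has norm at most $2^{h((s+1)^{N+1}-1)}$. Thus $\|X^\mu F_i\|\le2^{h(s+1)^{N+1}}$. The determinant is at most the product of the norms of its rows. ∎

For $0\le q\le N$, let $K_q$ be the free right $A$-module with basis $e_\sigma$, where $\sigma\subseteq\{0,\dots,n\}$ and $|\sigma|=q$. The *level* of $e_\sigma X^\mu$ is $1_\sigma+\mu$, and its degree is the degree of its level.

**Lemma 6.** There is a right $A$-linear, degree-preserving differential $\partial$ on $K_\bullet$ that is exact in every positive degree and satisfies
$$\partial(e_\sigma X^\mu)=\sum_{j\in\sigma}\pm\, e_{\sigma\setminus j}X^{\mu+1_j}+(\text{terms of level}\prec1_\sigma+\mu).\tag{5}$$

*Proof.* For commutative $A$ this is the Koszul complex. In general we use the standard lifting from the associated graded ring.

Let $\bar A$ be the abelian group $A$ with the associative product that keeps only the leading term $\pm X^{\mu+\nu}$ of $X^\mu X^\nu$. Identify $e_\sigma\bar A$ with the right ideal $X^{1_\sigma}\bar A$. Let $\bar\partial$ be the alternating sum of the inclusions $X^{1_\sigma}\bar A\subseteq X^{1_{\sigma\setminus j}}\bar A$.

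The map $\bar\partial$ is right $\bar A$-linear and preserves levels. In level $\lambda\ne0$ it gives the augmented chain complex of the simplex on $\operatorname{supp}\lambda$, which is exact. We regard $\bar\partial$ as an additive map on $K_\bullet$.

Suppose that an $A$-linear map $\partial$ agrees with $\bar\partial$ on $e_\sigma$ up to terms of lower level. By (1), the same then holds on every $e_\sigma X^\mu$, which is (5).

Put $\partial e_{\{j\}}=e_\emptyset X_j$. Let $q\geq 2$ and suppose that $\partial$ has been constructed on $K_0,\dots,K_{q-1}$. Let $z\in K_{q-2}$ be a nonzero homogeneous cycle of positive degree. Its part of top level is a $\bar\partial$-cycle, hence equals $\bar\partial y_0$ for some $y_0$ of that level. Subtract $\partial y_0$ and repeat. There are finitely many levels in each degree, so $z=\partial y$, where $y$ has the same degree and the same top level as $z$.

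For $|\sigma|=q$, the cycle $z=\partial(\bar\partial e_\sigma)$ has only levels $\prec1_\sigma$, because $\bar\partial^2=0$. Take $y$ as above, with $y=0$ if $z=0$, and put $\partial e_\sigma=\bar\partial e_\sigma-y$. This completes the construction. The argument just used for cycles also proves exactness. ∎

**Lemma 7.** For every $s>ND$,
$$\sum_{\sigma\subseteq\{0,\dots,n\}}(-1)^{|\sigma|}\,\delta(s-\deg1_\sigma)=0.$$

*Proof.* For a bounded complex of abelian groups with finite homology, let $\chi$ be the alternating sum of the lengths of its homology groups. It is additive in short exact sequences of such complexes. The degree $s$ part of $K_\bullet$ is exact, so it has $\chi=0$. We compute this number in a second way.

The degree $s$ part is spanned by the elements $e_\sigma X^\mu F_i$ of degree $s$. Give such an element the label $(i,1_\sigma+\mu)$. Since
$$\partial(e_\sigma X^\mu F_i)=\partial(e_\sigma X^\mu)F_i,$$
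formula (5) shows that the labels define a finite filtration by subcomplexes. On each summand $e_\sigma A_{s-\deg1_\sigma}$ this is the filtration of Section 3, because $\prec$ is translation invariant.

Let $C$ be the quotient complex at a label $(i,\lambda)$, where $d_i+\deg\lambda=s$. By (4) and (5),
$$C=\bigoplus_{\sigma\subseteq\operatorname{supp}\lambda}\bigl(\mathbb Z/\mathfrak a_i(\lambda-1_\sigma)\bigr)\,c_\sigma,\qquad
\partial c_\sigma=\sum_{j\in\sigma}\pm c_{\sigma\setminus j}.$$
Its torsion subcomplex $C'$ is spanned by the $c_\sigma$ with $\lambda-1_\sigma\in J_i$. The quotient $C''=C/C'$ is free on the remaining $c_\sigma$.

We claim that $C''$ is exact. Since $\deg\lambda>N(D-d_i)$, some index $j$ has $w_j\lambda_j>D-d_i$. Then $\lambda_j\ge1$, and by Lemma 4, $\lambda_j>\gamma_j$ for every minimal generator $\gamma$ of $J_i$. Hence, for $\sigma\subseteq\operatorname{supp}\lambda\setminus\{j\}$,
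$$\lambda-1_\sigma\in J_i\iff\lambda-1_\sigma-1_j\in J_i.$$
So the basis of $C''$ falls into pairs $c_\sigma,c_{\sigma\cup j}$. The basis elements whose index omits $j$ span a subcomplex. The component of $\partial$ from the span of the other basis elements to this subcomplex is the isomorphism $c_{\sigma\cup j}\mapsto\pm c_\sigma$. Thus $C''$ is the mapping cone of an isomorphism, and is exact.

It follows that $C$ has the same homology as the finite complex $C'$. Therefore
$$\chi(C)=\sum_{\sigma:\ \lambda-1_\sigma\in J_i}(-1)^{|\sigma|}\,\ell_i(\lambda-1_\sigma).$$
Summing over all labels $(i,\lambda)$ of degree $s$ proves the lemma. ∎

**Proposition 8.** For every $\mu\in J_i$ there is $\nu\in J_i$ with $\nu\le\mu$, $a_i(\nu)=a_i(\mu)$ and $d_i+\deg\nu\le B$.

*Proof.* Let $\gamma_{i1},\gamma_{i2},\dots$ be the minimal generators of $J_i$. Let $V_{ik}$ be the set of $\alpha\in\mathbb N^N$ such that $\gamma_{ik}+\alpha\not\ge\gamma_{il}$ for all $l<k$. These are down-sets, and $J_i=\bigsqcup_k(\gamma_{ik}+V_{ik})$.

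The function $\ell_i$ is nonincreasing for $\le$. Hence, for $t\in\mathbb N$, the sets
$$U_{ikt}=\{\alpha\in V_{ik}:\ \ell_i(\gamma_{ik}+\alpha)>t\}$$
are down-sets, and only finitely many are nonempty. Give $U_{ikt}$ the shift $d_i+\deg\gamma_{ik}$, which is at most $D$ by Lemma 4. Each $\mu\in J_i$ is counted $\ell_i(\mu)$ times, so the total generating function of these shifted sets is $\sum_s\delta(s)T^s$.

Put $E=ND$. By Lemma 7, $Q(T)=\Pi(T)\sum_s\delta(s)T^s$ is a polynomial of degree at most $E$. By Lemma 5,
$$\|Q\|\le2^N\sum_{s\le E}\delta(s)\le H:=2^Nh(E+1)^{2N+1}.$$
Since $D\ge8^n\ge2n+4$, we have $2E+2\le D^2$. Consequently
$$8H^2E\le h^2(2E+2)^{4N+3}\le\bigl(hD^{4n+7}\bigr)^2.$$
By Lemma 3, every corner $\beta$ of every $U_{ikt}$ satisfies $d_i+\deg(\gamma_{ik}+\beta)\le B$.

Now write $\mu=\gamma_{ik}+\alpha$ with $\alpha\in V_{ik}$, and put $t=\ell_i(\mu)$. Then $\alpha\notin U_{ikt}$, so $U_{ikt}$ has a corner $\beta\le\alpha$. Put $\nu=\gamma_{ik}+\beta$. Since $\beta\in V_{ik}\setminus U_{ikt}$, we have $\ell_i(\nu)\le\ell_i(\mu)$. But $a_i(\mu)$ divides $a_i(\nu)$, so these two integers are equal. ∎

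**Proof of Theorem 1(a).** Take $M=A$ with generators $F_1,\dots,F_m,1$. For each $\nu\in J_{m+1}$ with $\deg\nu\le B$, choose a homogeneous $g_\nu\in\tilde I$ with leading exponent $\nu$ whose leading coefficient generates $\mathfrak a_{m+1}(\nu)$.

Every nonzero element of $\tilde I$ is reduced by some $X^\alpha g_\nu$. Over a field this follows from Lemma 4, and over $\mathbb Z$ from Proposition 8. Repeated reduction shows that the $g_\nu$ form a strong Gröbner basis of $\tilde I$.

For $f\in I$ and large $s$, we have $fX_0^s\in\tilde I$. Set $X_0=1$ in its representation. Distinct exponents of degree $s$ remain distinct and keep their order. So the dehomogenised $g_\nu$ form a strong Gröbner basis of $I$, and (3) gives the stated form. ∎

**Corollary 9.** In $\mathbb Z[x_1,\dots,x_n]$, a strong Gröbner basis can be computed with $m^{O(1)}(2dh)^{2^{O(n)}}$ bit operations and comparisons of monomials.

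*Proof.* For each $s\le B$, form the matrix whose rows are the $X^\mu F_i$ of degree $s$, $i\le m$, with columns in decreasing order. The nonzero rows of its Hermite normal form are valid choices of the $g_\nu$ of degree $s$. Hermite normal forms are computable in polynomial time [KB]. ∎

## 5. The completion algorithm

Assume first that $\prec$ is degree compatible. Let $G\subset P\setminus\{0\}$ be finite, with distinct leading exponents. The *Janet cone* of $g\in G$ is the set of leading exponents of its multiplicative products. A *prolongation* is a product $x_jg$ with $j$ nonmultiplicative for $g$. We use three standard facts.

- **(J1)** Distinct elements of $G$ have disjoint cones.
- **(J2)** If the leading exponent of a prolongation of $g$ lies in the cone of $g'$, then $\operatorname{le}g'$ is lexicographically greater than $\operatorname{le}g$, the last differing entry being decisive.
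- **(J3)** If $j$ is nonmultiplicative for $g$, then $(\operatorname{le}g)_j<(\operatorname{le}g')_j$ for some $g'\in G$.

For (J1) and (J2), let $k$ be the last index at which two leading exponents differ. It is nonmultiplicative for the one with the smaller entry, so that entry is constant on its cone. This separates the two cones, and shows that this cone contains no multiple of the other exponent. Fact (J3) is immediate from the definition.

Let $[G]$ be the left $R$-span of the multiplicative products. By (J1), these have distinct leading exponents. Hence membership in $[G]$ is decided by repeated reduction.

**Janet completion.** Start with $G=\emptyset$ and repeat the following steps.

1. Let $S$ consist of those $f_i$ and those prolongations that are not in $[G]$. If $S=\emptyset$, return $G$.
2. Choose $f\in S$ with least leading exponent. Reduce it by multiplicative products for as long as possible, obtaining $f'\notin[G]$.
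3. If $\operatorname{le}f'$ lies in no cone, add $f'$ to $G$. Otherwise $R=\mathbb Z$, and $\operatorname{le}f'=\operatorname{le}(x^\alpha g)$ for a multiplicative product with $\operatorname{lc}g\nmid\operatorname{lc}f'$. Add an integer combination of $f'$ and $x^\alpha g$ with this leading exponent and with leading coefficient $\gcd(\operatorname{lc}f',\operatorname{lc}g)$. If $\alpha=0$, remove $g$.

Over a field this is [S, Algorithm 3] for the Janet division, except that the input enters through $S$. The gcd step is the usual one over Euclidean rings [KK]. Throughout the run, $G\subset I$, and its leading exponents are distinct.

The next lemma is a truncated form of the local involution argument of [GB, S].

**Lemma 10.** Let $\lambda\in\mathbb N^n\cup\{\infty\}$. Suppose that all prolongations with leading exponent $\prec\lambda$ lie in $[G]$. Then $pf\in[G]$ whenever $p\in P$, $f\in[G]$ and $\operatorname{le}(pf)\prec\lambda$.

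*Proof.* By (J1) and (1), it suffices to treat $x^\alpha g$ with $g\in G$ and $\gamma=\alpha+\operatorname{le}g\prec\lambda$. We use induction on $\gamma$ and, for fixed $\gamma$, downward lexicographic induction on $\operatorname{le}g$.

If the product is multiplicative, there is nothing to prove. Otherwise choose a nonmultiplicative $j$ with $\alpha_j>0$. Since $\operatorname{le}(x_jg)\preceq\gamma$, we have $x_jg\in[G]$. Thus $x_jg$ is a scalar multiple of a multiplicative product $x^\beta g'$, plus a combination of products with smaller leading exponent. By (J2), $\operatorname{le}g'$ is lexicographically greater than $\operatorname{le}g$.

Multiply on the left by $x^{\alpha-1_j}$. The leading coefficient of $x^{\alpha-1_j}x_j$ is a unit. So (1) expresses $x^\alpha g$ as a combination of $x^{\alpha-1_j+\beta}g'$ and of products with leading exponent $\prec\gamma$. All of these lie in $[G]$ by induction. ∎

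**Proof of Theorem 1(b).** Let $\Gamma=\{\mu:w_j\mu_j\le B\text{ for all }j\}$. We show that $\operatorname{le}G\subseteq\Gamma$ throughout the run.

Suppose this holds at the start of an iteration. By (J3) and $d\le B$, the leading exponents of all prolongations and all $f_i$ lie in $\Gamma$. Let $\lambda=\operatorname{le}f$, where $f$ is the element chosen in step 2.

If $\deg\lambda\le B$, then $\deg f'\le B$, so $\operatorname{le}f'\in\Gamma$.

Suppose $\deg\lambda>B$. By the choice of $f$, every $f_i$ lies in $[G]$, and Lemma 10 applies to $\lambda$. It shows first that $[G]$ contains the strong Gröbner basis of part (a). Applied again, it shows that $[G]$ contains every element of $I$ with leading exponent $\prec\lambda$. Since $f'\in I\setminus[G]$, we obtain $\operatorname{le}f'=\lambda\in\Gamma$.

This proves the invariant. Every polynomial that occurs has leading exponent $\preceq$ some element of $\Gamma$, and hence has degree at most $nB$.

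To each $\mu\in\Gamma$ attach the ideal of $R$ generated by the leading coefficient of the element of $G$ with leading exponent $\mu$, or the zero ideal if there is no such element. Each iteration strictly enlarges one of these finitely many ideals and leaves the others unchanged. So the algorithm terminates.

At termination, Lemma 10 with $\lambda=\infty$ shows that $[G]$ is a left ideal. It contains every $f_i$, so $[G]=I$. By (J1), $G$ is a strong Janet basis. ∎

**Proof of Theorem 1(c).** Run the algorithm in $A$ on $F_1,\dots,F_m$, with the indices ordered $0,1,\dots,n$. All polynomials remain homogeneous. The proof of (a) gave a homogeneous strong Gröbner basis of $\tilde I$ of degree at most $B$. So the proof of (b) applies with the same $B$ and with $n+1$ variables. It yields a strong Janet basis $\tilde G$ of $\tilde I$, within degree $(n+1)B$.

Whether an index $j\ge1$ is multiplicative depends only on the entries $j,\dots,n$ of the leading exponents. It is therefore unchanged by setting $X_0=1$. Dehomogenising the representation of $fX_0^s$, for $f\in I$ and large $s$, shows that $\tilde G|_{X_0=1}$ is a weak Janet basis.

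Now let $\prec$ be a term order. Keep only those elements of $\tilde G$ for which the index $0$ is multiplicative. There is exactly one for each dehomogenised leading exponent, so the Janet cones in $\mathbb N^n$ do not change.

Let $0\ne f\in I$. For large $s$, the $0$-th entry of $\operatorname{le}(fX_0^s)$ exceeds the $0$-th entries of all exponents in $\operatorname{le}\tilde G$. The multiplicative product that reduces $fX_0^s$ must then come from a kept element. Hence $f$ is reduced by a multiplicative product of a dehomogenised kept element. Since $\prec$ is a well-order, these elements form a strong Janet basis. ∎

**Remark (polynomial coefficient rings).** Suppose that the monomials in $x_1,\dots,x_k$ span a subring $R'$, and that $\prec$ compares the exponents of the other variables first. Multiplicativity of an index $j>k$ does not involve the first $k$ entries. So a Janet basis over $R$ is a weak Janet basis over $R'$. Theorem 1 therefore also bounds weak bases over coefficient rings such as $R[y_1,\dots,y_k]$, the situation of [S, Example 11.2].

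## 6. Syzygies and membership

Let $R=\mathbb Z$. Let $M=\sum_{i\le r}AF_i\subseteq A$, where the $F_i$ are homogeneous of degrees $d_i\le d$. For a prime $p$, the ring $A/pA$ is the homogenisation of $P/pP$, which satisfies (1) over $\mathbb F_p$. Let $L_i^{(p)}\subseteq A/pA$ be the left ideals of Section 3 for the *module* $M/pM$, with generators the classes of the $F_i$.

**Lemma 11.** Every minimal generator $\gamma$ of $\operatorname{le}L_i^{(p)}$ satisfies $d_i+\deg\gamma\le D$.

*Proof.* Let $M'$ be the quotient of $A/M$ by its $\mathbb Z$-torsion. The groups $M_s$ and $M'_s$ are free, and their ranks sum to $\operatorname{rank}A_s$. Hence Lemma 4 applies over $\mathbb F_p$ to $M/pM\oplus M'/pM'$, with generators $(F_1,0),\dots,(F_r,0),(0,1)$. Its first $r$ left ideals are the $L_i^{(p)}$. ∎

**Proof of Theorem 2(a).** Take $M=\tilde I$, and let $\mathcal Z$ be the kernel of $\bigoplus_iA(-d_i)\to M$. Since $M$ is torsion-free, $\mathcal Z/p\mathcal Z$ is the kernel of
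$$\bigoplus_i(A/pA)(-d_i)\to M/pM.$$
The $i$-th components of those elements of this kernel whose later components vanish form exactly $L_i^{(p)}$. By Lemma 11, this left ideal is generated in degrees at most $D-d_i$. Induction on the index of the last nonzero component shows that $\mathcal Z/p\mathcal Z$ is generated in degrees at most $D$.

Let $\mathcal Z'\subseteq\mathcal Z$ be the submodule generated in degrees at most $D$. Then $\mathcal Z_s=\mathcal Z'_s+p\mathcal Z_s$ for every prime $p$. The abelian group $\mathcal Z_s/\mathcal Z_s'$ is finitely generated, so it is zero.

Finally, every syzygy of the $f_i$ is obtained from a homogeneous element of $\mathcal Z$ by setting $X_0=1$. ∎

**Proof of Theorem 2(b).** Replace $\prec$ on $\mathbb N^n$ by the order that compares degrees first and then uses $\prec$. This preserves (1), and makes $X_0^k$ the least monomial of degree $k$ in $A$.

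Assume $f\ne0$, and put
$$d_{m+1}=\deg f,\qquad F_{m+1}=fX_0^{d_{m+1}},\qquad e=D-d_{m+1},\qquad \tau=h(D+1)^{2N}.$$
The graded left ideal $L=\{u\in A:uF_{m+1}\in\tilde I\}$ contains a power of $X_0$, by (3).

First take $M=A$ with generators $F_1,\dots,F_{m+1},1$, so that $L=L_{m+1}$. Lemma 4 gives $(e,0,\dots,0)\in J_{m+1}$. Lemma 5 with $s=D$ then gives
$$aX_0^e\in L\quad\text{for some integer }1\le a\le2^\tau.$$

Next take $M=\tilde I+AF_{m+1}$ and a prime $p$. Since $\tilde I+pM=\tilde I+pAF_{m+1}$, the ideal $L^{(p)}_{m+1}$ is the image of $L$. It contains a power of $X_0$, and hence contains $X_0^e$ by Lemma 11. So $X_0^e-pu\in L$ for some $u\in A$. Since $X_0$ is central, left multiplication by a geometric sum gives
$$X_0^{e\tau}-p^\tau u^\tau\in L.$$
Let $a'$ be the part of $a$ prime to $p$. Then $a\mid a'p^\tau$, and therefore
$$a'X_0^{e(\tau+1)}=a'X_0^e\,(X_0^{e\tau}-p^\tau u^\tau)+u^\tau\,(a'p^\tau X_0^e)\in L.$$

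Thus the ideal $\{c\in\mathbb Z:cX_0^{e(\tau+1)}\in L\}$ is contained in no $p\mathbb Z$, and so contains $1$. Hence $fX_0^s\in\tilde I$ for
$$s=e(\tau+1)+d_{m+1}\le D(\tau+1)\le h(D+1)^{2n+3}.$$
Now apply (3). ∎

## 7. Sharpness and scope

**Double exponential growth is necessary.** Over $\mathbb Q$, ideals generated by differences of monomials already require degrees $2^{2^{\Omega(n)}}$, both for membership [MM] and for Gröbner bases [H]. These examples have $h=1$, and their lower bounds pass to $\mathbb Z$. So the form $2^{O(n)}$ of our exponents is optimal.

**The height must appear in Theorem 1.** Take $I=(2^h,2x-y)\subset\mathbb Z[x,y]$, with $h\ge2$ and $x\succ y$. Then $y^k\in I$ exactly when $k\ge h$. The ideal is homogeneous, and $y^k$ is the least monomial of its degree. So every strong Gröbner basis has an element of degree at least $h$.

**"Weak" cannot be improved in Theorem 1(c).** Take $I=(2,1+x)\subset\mathbb Z[x]$ with $x\prec1$. A strong Janet basis would give
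$$I=\mathbb Zg_0\oplus\dots\oplus\mathbb Zg_{k-1}\oplus\mathbb Z[x]g_k,\qquad\operatorname{le}g_i=i.$$
Since $I$ has finite index, $\mathbb Z[x]/(g_k)$ has rank $k$, which forces $g_k=cx^k$. Since $x^k(1+x)\in I$, we get $c=\pm1$. But $x^k\notin I$.

**The two extra conditions in (1) cannot be dropped.** Over $\mathbb Z$, the relation $yx=2xy$ violates the condition $r'=\pm r$. Over a field, the relation $yx=(x+x^2)y$ with $x\prec1$ violates the degree condition. In both rings, the left ideal generated by all $xy^k$ is not finitely generated. Indeed, in any element of $\sum_{i<k}Pxy^i$, the coefficient of $y^k$ is divisible by $2$ in the first ring and by $1+x$ in the second.

**The division must be restricted.** The proof of Theorem 1(b) uses only (J1)–(J3), so it also covers the Thomas division. No bound can hold for all Noetherian divisions. To see this, declare $j$ multiplicative for $\nu$ only when $\nu_j$ is maximal and at least a fixed constant $C$. This division is Noetherian, and it forces bases of degree at least $C$.

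I do not know whether the factor $h^{2^n}$ in $B$ can be replaced by $h$, or whether the exponent $O(n4^n)$ can be lowered to $O(2^n)$.
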